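\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1.}\ }
\newcommand{\vol}{\mathbf{vol}}
\newcommand{\cut}{\mathbf{cut}}
\newcommand{\cond}{\mathbf{cond}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\leak}{\mathrm{leak}}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\Ball}{\textsc{Ball}}
\newcommand{\Cloud}{\textsc{Cloud}}
\newcommand{\Find}{\textsc{Find}}
\newcommand{\Explore}{\textsc{Explore}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title{Approximating Local Ratio Cuts to a Polylogarithmic Factor\\ with Almost-Linearly Many Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

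\begin{document}
\maketitle

\begin{abstract}
A local clustering algorithm starts from a seed node in a large graph or hypergraph and looks for a nearby set of small conductance, reading as little of the input as it can. When the seed lies in a cluster of volume $k$ and conductance $\phi$, random walk methods make a number of queries nearly linear in $k$, but guarantee only conductance about $\sqrt{\phi}$. Flow-based methods avoid the square root, but they need a reference set that already overlaps the cluster, or assumptions on how the cluster is connected.

We show that almost-linear exploration does not force the square root. For every fixed $\eps>0$, our algorithm makes $O(k^{1+\eps}\phi^{-C})$ queries, where $C$ is an absolute constant. From a random seed in an arbitrary cluster of a graph, it returns a set that contains the seed and has volume at most $k$ and conductance $\phi\cdot\mathrm{polylog}\,k$. If the cluster has no comparably sparse subset of at most half its volume, a variant recovers it up to one percent. Both results extend to hypergraphs, losing a factor determined by the splitting functions. Our bounds concern queries only: the computation between queries takes exponential time.
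\end{abstract}

\section{Introduction}

Graphs and hypergraphs record which objects in a dataset interact, and a basic task is to find a group of objects that interact mostly with one another. The usual measure of such a cluster is a ratio cut objective like conductance, which compares the boundary of a set with its volume. In a very large input, one often wants only the cluster around a given node, and one wants to find it by reading a portion of the input comparable to the cluster itself.

Two families of methods address this problem. \emph{Diffusions} run a random walk from a single seed~\cite{ST,ACL,AOPT}. They explore very little, but they inherit the loss in Cheeger's inequality: from a cluster of conductance $\phi$ they produce a set of conductance roughly $\sqrt\phi$. \emph{Flow-based} methods improve a reference set by solving minimum cut problems~\cite{AL,OZ}, and Veldt, Benson, and Kleinberg~\cite{VBK} developed them for hypergraphs with general splitting functions. Their guarantee is linear in $\phi$, but it is divided by the overlap between the reference set and the target. A single seed has almost no overlap, so the experiments in~\cite{VBK} first grow the seeds by a heuristic.

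Given the entire graph, multicommodity flows approximate conductance to a logarithmic factor~\cite{LR}. Wang et al.~\cite{CRD} remark that it is unclear whether such methods can be made local. This leaves a basic question. Can an algorithm that sees only a little more than the cluster approximate conductance about as well as one that sees everything?

\xhdr{The present work: polylogarithmic approximation from one seed}
We answer yes. Fix $\eps>0$, and let $S$ be any set of volume at most $k$ and conductance at most $\phi$ in a graph. From a random node of $S$, we use $O(k^{1+\eps}\phi^{-C})$ queries to find a set of volume at most $k$ and conductance $\phi\cdot\mathrm{polylog}\,k$ that contains the seed (Theorem~\ref{thm:main}). Nothing is assumed about the inside of $S$ or about the rest of the graph. We also recover $S$ itself when its small subsets have conductance larger than $\phi$ by a polylogarithmic factor (Theorem~\ref{thm:recover}). For hypergraphs of rank $r$ with cardinality-based submodular splitting functions, both results lose a further factor of at most $r/2$.

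The results fall short of an efficient algorithm. We bound how much of the input is read, but our procedure searches exhaustively among subsets of what it has read. Also, the exponent of the polylogarithm grows rapidly as $\eps$ decreases.

Our approach is to grow a reference set with a random walk that has been given shortcuts. The shortcuts run inside the cells of a random partition, and they let the walk cross a sparse set as fast as a flow could, without raising its rate of escape from $S$. The partition must not depend on the seed, since otherwise the shortcuts could steer the walk out of $S$. The difficulty is to compute the cells of such a global partition exactly, and cheaply.

Two facts make this possible. First, a flow process explores all of a suitably chosen set from any sizeable part of it. Second, once these sets are reduced to their \emph{cores}, two of them can meet only if they overlap in a sizeable part. A cell can therefore be computed from a reference set much smaller than the cell, and that reference set is grown using smaller cells. The costs of successive scales then add instead of multiplying.

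\section{Preliminaries and Related Work}

\subsection{Background: Local Conductance in Graphs}

Spielman and Teng~\cite{ST} introduced local clustering, and Andersen, Chung, and Lang~\cite{ACL} obtained conductance $O(\sqrt{\phi\log n})$ with PageRank. Allowing a factor $k^\eps$ in volume and work gives $O(\sqrt{\phi/\eps})$~\cite{KL,AOPT}. Recent work changes the dependence of the running time on $\phi$~\cite{WY}, and keeps the square root.

The published ways around the square root that we know of need further hypotheses. Zhu, Lattanzi, and Mirrokni~\cite{ZLM} and Orecchia and Zhu~\cite{OZ} assume that random walks mix quickly inside the target. The $p$-norm flow diffusion of~\cite{FWY} assumes a seed set with substantial overlap. Closest to our work is the capacity releasing diffusion of Wang et al.~\cite{CRD}. It assumes a gap between inner and outer conductance, together with a smoothness condition: every subset of at most half the target's volume has many more edges to the rest of the target than to the outside. Its authors expected smoothness to be unnecessary for typical seeds. Theorem~\ref{thm:recover} confirms this as far as queries are concerned, with a polylogarithmic gap in place of their constant one.

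Computing part of a global partition by local queries is the idea of a partition oracle~\cite{HKNO,KSS}. We also adapt tools from oblivious routing, metric partitioning, and geometric analysis, and credit them where they are used.

\subsection{Background: Generalized Hypergraph Cuts}

We follow the terminology of~\cite{VBK}. Each hyperedge $e$ of a hypergraph $\mathcal H$ has a symmetric splitting function $w_e$, and $\cut(S)=\sum_e w_e(e\cap S)$. We assume that $w_e(\{v\})=1$ for $v\in e$, and that for a known $\rho\ge1$,
\[
\min\{|A|,|e\setminus A|\}/\rho\ \le\ w_e(A)\ \le\ \min\{|A|,|e\setminus A|\}\qquad (A\subseteq e).
\]
For graphs and for the linear splitting function, $\rho=1$. For the $\delta$-linear threshold function of~\cite{VBK} in rank $r$, we can take $\rho=\max\{1,r/(2\delta)\}$. For any cardinality-based submodular function, $\rho=r/2$ suffices. The degree of a node is the number of its hyperedges, and $\vol(S)$ is the sum of the degrees in $S$. We only consider sets with at most half the total volume, for which $\cond(S)=\cut(S)/\vol(S)$. Local diffusions for hypergraphs~\cite{Liu,FLY,Ame,CDR} give square-root guarantees, under assumptions on the seeds or on the diffusion.

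Each node lists its hyperedges and each hyperedge lists its nodes. A \emph{query} returns the length of a list, or one entry together with the position of that incidence in the other list. Evaluating splitting functions, and computing with data already read, are free.

\subsection{Reduction to a Bounded-Degree Graph}

Let $G=(V,E)$ have one vertex for each incidence $(v,e)$. On the incidences of each node, and on those of each hyperedge, place a bounded-degree expander in which every cut has at least as many edges as its smaller side has vertices. Parallel edges are allowed. The maximum degree $d$ of $G$ is an absolute constant. To \emph{query a vertex} of $G$ is to read its neighbors, which takes $O(1)$ queries to $\mathcal H$. Write $\partial(A,B)$ for the number of edges between $A$ and $B$, and $\partial(A)=\partial(A,V\setminus A)$.

For a node set $S$, let $\hat S$ be its set of incidences. Then $|\hat S|=\vol(S)$ and $\partial(\hat S)\le d\rho\,\cut(S)$. For $X\subseteq V$, let $\maj(X)$ be the set of nodes with more than half their incidences in $X$. Passing from $X$ to $\widehat{\maj(X)}$ changes at most as many incidences as $X$ cuts edges in the node expanders. Each change alters the smaller side of one hyperedge by at most one. Hence
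\begin{equation}\label{eq:round}
|X\,\triangle\,\widehat{\maj(X)}|\le\partial(X),\qquad \cut(\maj(X))\le\partial(X).
\end{equation}

\xhdr{Notation}
Sections~\ref{sec:cells} and~\ref{sec:alg} take place in $G$, with parameters $\eps\in(0,1)$, an integer $k$ that is large in terms of $\eps$, and $\psi\in[1/k,1]$. Put
\[
L=\ln k,\qquad \Lambda=\lceil k^\eps/\psi\rceil,\qquad \sigma_j=\Lambda^j,\qquad m=\min\{j:\sigma_j\ge k\}\le\lceil1/\eps\rceil .
\]
A set is \emph{$j$-small} if it has at most $\sigma_j$ vertices. Note that $\sigma_m\le 2k^3$. We write $a\lesssim b$ if $a\le L^{O_\eps(1)}b$. Our inductions have at most $m$ levels, so they may lose such a factor at each level. Constants in $O(\cdot)$ are absolute.

Edges of $G$ have capacity one. We add a \emph{ground} vertex $\bot\notin V$, joined to every vertex by an edge of capacity $\psi$. The \emph{cost} of $A\subseteq V$ is the capacity of its boundary,
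\[
c(A)=\partial(A)+\psi|A|,
\]
and the cost $c(\cZ)$ of a family of sets is the sum of the costs of its members. As a cut function, $c$ satisfies
\begin{equation}\label{eq:posi}
c(A\setminus B)+c(B\setminus A)\le c(A)+c(B).
\end{equation}
We write $\nabla g$ for the difference of a function $g$ across an edge.

\begin{lemma}\label{lem:cover}
(a) The members of a finite family can be replaced by disjoint subsets with the same union and no larger total cost.
(b) Suppose some $m$-small sets $Z$ have weights $\alpha_Z\ge0$ with $\sum\alpha_Z1_Z\ge1$ on $B$. Then $B$ is covered by disjoint subsets of these sets, of total cost $O(L)\sum\alpha_Zc(Z)$.
\end{lemma}
\begin{proof}
If two members meet, then by~\eqref{eq:posi} their intersection can be deleted from one of them without raising its cost. Repeating this gives (a). For (b), greedy set cover costs at most $1+\ln\sigma_m$ times the fractional optimum~\cite{Chv}, and we then apply (a).
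\end{proof}

\section{Tight Sets, Cores, and Cells}\label{sec:cells}

In this section we construct a random partition at each scale $\sigma_j$. It cuts few edges inside every set that has a cheap partition at that scale, and its cells can be computed locally.

\subsection{Exploring a Tight Set}

Let $\gamma=(\ln L)/(\eps L)$. A nonempty set $P$ is \emph{tight} if
\[
c(Y)^{1+\gamma}+c(P\setminus Y)^{1+\gamma}\ge c(P)^{1+\gamma}\qquad\text{for all }Y\subseteq P.
\]
A tight set is connected, because $t\mapsto t^{1+\gamma}$ is strictly superadditive on positive numbers. Potentials of this kind are used to build well-linked decompositions for oblivious routing~\cite{R02,BKR}.

\begin{lemma}\label{lem:tight}
Every $m$-small set $A$ has a partition into tight sets of total cost $\lesssim c(A)$.
\end{lemma}
\begin{proof}
A partition minimizing $\sum c(P)^{1+\gamma}$ has tight parts. Each part costs at least $\psi$, so $\psi^\gamma\sum c(P)\le c(A)^{1+\gamma}$. Finally, $(c(A)/\psi)^\gamma\le k^{O(\gamma)}=L^{O(1/\eps)}$.
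\end{proof}

Algorithm~\ref{alg:ball} grows a set $U$ while the flow through its boundary increases exponentially. It is a discrete analogue of weak inverse mean curvature flow~\cite{HI}, and resembles the mass doubling in~\cite{CRD}. As in~\cite{OZ,VBK}, a vertex is queried only once its edge to the sink is saturated. The \emph{known} edges are the source edges, the edges at queried vertices, and the ground edges of all vertices seen so far. We set $t^*=C_0\ln\Lambda$ for a large absolute constant $C_0$, and $M=\exp(t^*)=\Lambda^{C_0}$.

\begin{algorithm}[ht]
\caption{$\Ball(D)$}\label{alg:ball}
Query $D$, and join a new source vertex to each vertex of $D$ by an edge of capacity $\psi$. Let $U$ consist of the source, give each edge leaving $U$ a \emph{load} equal to its capacity, and set $t=0$. Repeat:
\begin{enumerate}
\item Find the largest $\tau\le t^*-t$ for which the known edges carry a flow from $U$ to $\bot$ that puts $\exp(\tau)$ times its load on each edge leaving $U$ and respects capacities outside $U$. Multiply the loads by $\exp(\tau)$ and add $\tau$ to $t$. If $t=t^*$, return the queried vertices.
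\item Take a nonempty $W\subseteq V\setminus U$ whose incoming load is positive and equals the capacity of the known edges from $W$ to the complement of $U\cup W$.
\item If $W$ has unqueried vertices, query them. Otherwise add $W$ to $U$, and give each new boundary edge a load equal to its capacity.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:ball}
$\Ball(D)$ queries at most $M|D|$ vertices. These include every tight set $P$ with $|P\cap D|\ge|P|/\Lambda^3$.
\end{theorem}

The proofs of the theorems in this section are in the appendix.

\subsection{The Core of a Set}

Theorem~\ref{thm:ball} finds the tight sets that overlap a given set substantially. Many others may touch it in only a few vertices, and those would be expensive to find. We now discard a margin from each set so that such contacts disappear.

Fix an $m$-small set $P$ and an integer $1\le s\le\sigma_m$. For $g:P\to\mathbb R_{\ge0}$, let $N(g)$ be the minimum of $\sum\alpha_Zc(Z)$ over weights $\alpha_Z\ge0$ on sets $Z\subseteq P$ with $|Z|\le s$, subject to $\sum\alpha_Z1_Z\ge g$. This is a convex, monotone, subadditive function of $g$. Put
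\[
a_0=\psi/d,\qquad F(a)=\int_0^{|a|}\ln(1+t/a_0)\,dt,\qquad \kappa=c_0/L^2,
\]
where $c_0>0$ is a small absolute constant. Among functions $u\ge0$ that equal $1$ outside $P$ and at $\bot$, let $u_P$ minimize
\begin{equation}\label{eq:depth}
\sum_e\capa(e)F(\nabla u)+\kappa N(u|_P),
\end{equation}
where the sum includes the ground edges. The minimizer is unique by strict convexity, and truncation shows that $u_P\le1$. Define
\[
\core_s(P)=\{x\in P:u_P(x)<1/4\}.
\]
The core depends only on the edges at $P$.

\begin{theorem}\label{thm:core}
(a) The set $P\setminus\core_s(P)$ is covered by disjoint subsets of $P$, each of size at most $s$, with total cost $\lesssim c(P)$.
(b) If $\core_s(P)$ meets $\core_s(P')$, then $|P\cap P'|>s$.
\end{theorem}

Part (b) is modeled on the comparison principle for the $p$-Laplacian with $p$ near $1$, and its proof is a level-set argument in the manner of De Giorgi.

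\subsection{A Random Partition into Cells}

Fix a level $1\le j\le m$. A \emph{piece} is a tight $j$-small set, and its core is taken with $s=\sigma_{j-1}$. Let $\Omega(Y)$ be the least cost of a partition of $Y$ into $(j-1)$-small sets. Let $\lambda$ range over the values $2^{-i}\lambda^*$ for $0\le i\le\lceil\log_2(1/\psi)\rceil$, where $\lambda^*=c_1/L^2$ and $c_1>0$ is a small absolute constant. All ties are broken by a fixed order on sets of vertex names.

For a piece $P$, let $K_\lambda(P)$ minimize $c(K)+\lambda\Omega(P\setminus K)$ over $K\subseteq\core(P)$. This is a form of trimming~\cite{SW}. For a vertex $y$, the \emph{candidate} of the pair $(y,\lambda)$ is $K_\lambda(P)$ for the first piece $P$ with $y\in K_\lambda(P)$, if there is such a piece.

Give each pair an independent exponential clock of rate one. Order the candidates by increasing $\lambda$, and for equal $\lambda$ by their clocks. As in the scheme of C\u{a}linescu, Karloff, and Rabani~\cite{CKR}, the \emph{cell} of a candidate is what remains of it after all earlier candidates are removed. The cells are disjoint. Some vertices may lie in no cell, and this set of vertices does not depend on the clocks.

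\begin{lemma}\label{lem:local}
Let $x$ lie in the core of a piece $P$. For each $\lambda$, at most $M\sigma_j$ pairs $(y,\lambda)$ have a candidate containing $x$. Given $P$, the cell containing $x$ can be sampled exactly with $O(M^3\sigma_j)$ queries.
\end{lemma}
\begin{proof}
Call two pieces adjacent if their cores meet. By Theorems~\ref{thm:core} and~\ref{thm:ball}, if $D$ contains a piece then $\Ball(D)$ contains all adjacent pieces. A candidate containing $x$ comes from a piece within one step of $P$, so its vertex $y$ lies in $\Ball(P)$. This proves the first statement.

The cell of $x$ depends only on those candidates and on the candidates that meet them, which come from pieces within two steps of $P$. For $y$ in the core of such a piece, the candidate of $(y,\lambda)$ is chosen among pieces within three steps. All of these lie in $\Ball(\Ball(\Ball(P)))$. We can therefore list the relevant pairs and draw their clocks.
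\end{proof}

\begin{theorem}\label{thm:cells}
(a) Every piece $P$ satisfies $\Omega(P\setminus K_\lambda(P))\lesssim c(P)/\lambda$.
(b) Let $A$ be a union of disjoint pieces of total cost $W$. The expected number of edges inside $A$ that join two different cells is $\lesssim W$.
\end{theorem}

\section{A Strongly-Local Algorithm}\label{sec:alg}

\subsection{A Random Walk with Shortcuts}

The shortcuts inside a cell come from R\"acke's tree construction~\cite{R08}, which we need in the following form. Its proof is in the appendix.

\begin{lemma}\label{lem:chords}
Every $m$-small set $C$ has symmetric weights $q_C(x,y)\ge0$ on pairs of its vertices, depending only on the induced graph, with two properties.
\begin{enumerate}
\item[(a)] For $Y\subseteq C$, the weight between $Y$ and $C\setminus Y$ is at most $\partial(Y,C\setminus Y)$.
\item[(b)] For every $g:C\to\mathbb R$ and $\zeta>0$, there is a function $h$ with $|h-g|\le\zeta$ and
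\[
\sum_{e\subseteq C}|\nabla h|\ \lesssim\ \zeta^{-1}\sum_{\{x,y\}}q_C(x,y)(g(x)-g(y))^2 .
\]
\end{enumerate}
\end{lemma}

We define three procedures by a joint recursion on the level.

\xhdr{Finding a piece}
$\Find_j(x)$ computes $\Ball(\Cloud_{j-2}(x))$. It succeeds if the result contains a level-$j$ piece whose core contains $x$. Let $a_j(x)$ be its probability of success.

\xhdr{The level-$j$ walk}
This walk runs in continuous time. Its states are the vertices $x$, and the triples $(x,C,i)$ with $1\le i\le j$, where $C\ni x$ is a possible level-$i$ cell. We say that both kinds of state lie \emph{over} $x$. The walk has four kinds of move, each using fresh randomness.
\begin{itemize}
\item From $x$, it crosses each edge of $G$ at rate one.
\item From $x$, for each $i\le j$, it runs $\Find_i(x)$ at rate one. On success it samples the level-$i$ cell $C$ containing $x$ by Lemma~\ref{lem:local}, and moves to $(x,C,i)$ if there is such a cell.
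\item From $(x,C,i)$, it moves to $(y,C,i)$ at rate $q_C(x,y)$.
\item From $(x,C,i)$, it runs $\Find_i(x)$ at rate one, and moves to $x$ on success.
\end{itemize}

\xhdr{Growing a reference set}
Let $\Cloud_j(x)=\{x\}$ for $j\le0$. Let $\mathcal T$ consist of the numbers $T_0,2T_0,4T_0,\dots$, from $T_0=1/(3d+3)$ up to the first that is at least $3/\psi$. For $j\ge1$, $\Cloud_j(x)$ performs $\lceil C_1L\Lambda\rceil$ independent trials for each $T\in\mathcal T$, where $C_1$ is a large absolute constant. A trial runs the level-$j$ walk from $x$ for an exponential time of mean $T$. If it ends over $y$, it calls $\Cloud_{j-1}(y)$. The output is the union of the sets returned. Thus $|\Cloud_j(x)|\lesssim\sigma_j$.

\medskip
The last kind of move runs $\Find_i$ although the walk already knows the cell. This makes the walk exactly reversible, even where $\Find_i$ often fails. Give a vertex mass $\mu(x)=1$, and give $(x,C,i)$ mass $\pi_i(C)$, the probability that $C$ is a level-$i$ cell. The walk is then the reversible chain with edge weights
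\[
\begin{array}{ll}
1 & \text{on each edge of }G,\\
a_i(x)\pi_i(C) & \text{between $x$ and }(x,C,i),\\
\pi_i(C)q_C(x,y) & \text{between $(x,C,i)$ and }(y,C,i).
\end{array}
\]
Let $\cE_j(g)$ be the sum of $(\nabla g)^2$ over these edges, with these weights. Cells of one level are disjoint, so the states over a vertex have total mass at most $j+1$. By Lemma~\ref{lem:chords}(a), the edges leaving the states over a set $P$ have total weight at most $(j+1)\partial(P)$.

\subsection{How Far the Walk Spreads}

For the ordinary random walk, small energy gives a small cut only after a square root. The next theorem says that the shortcuts remove this loss on $j$-small sets.

\begin{theorem}\label{thm:smooth}
Let $0\le j\le m$, and let $\cZ$ be a family of disjoint $j$-small sets with union $A$. For every function $g$ on the states of the level-$j$ walk and every $\zeta>0$, there is $h:A\to\mathbb R$ with $|h-g|\le\zeta$ on $A$ and
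\[
\sum_{e\subseteq A}|\nabla h|\ \lesssim\ \zeta\,c(\cZ)+\cE_j(g)/\zeta .
\]
\end{theorem}

As a consequence, the walk spreads inside any set, except from vertices that are covered by small sets at low cost.

\begin{theorem}\label{thm:cloud}
For $0\le j\le m$ there is $\Gamma_j\lesssim1$ with the following property. Every $m$-small set $P$ has a family $\cZ_j(P)$ of disjoint $j$-small subsets, of cost $\lesssim c(P)$, such that for each $x\in P$ outside these subsets,
\[
\Pr\bigl[\,|\Cloud_j(x)\cap P|\ge\sigma_j/\Gamma_j\,\bigr]\ge3/4 .
\]
\end{theorem}

We prove the two theorems together in the appendix. Theorem~\ref{thm:smooth} at level $j$ uses only lower levels. Theorem~\ref{thm:cloud} at level $j$ uses lower levels and Theorem~\ref{thm:smooth} at level $j$. Since $k$ is large, $\Gamma_j\le\Lambda$.

\subsection{Query Analysis}

The procedure $\Explore(x)$ computes $\Ball(\Cloud_{j-1}(x))$ for $j=1,\dots,m$.

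\begin{theorem}\label{thm:explore}
$\Explore(x)$ makes $\lesssim k\Lambda^{O(1)}$ queries in expectation. Every set $A$ with $|A|\le k$ has a partition of cost $\lesssim c(A)$ such that, for each $x\in A$, $\Explore(x)$ queries the entire part containing $x$ with probability at least $3/4$.
\end{theorem}
\begin{proof}
Let $Q_j$ be the expected cost of $\Find_j$ followed by sampling a cell, and let $B_j$ be the expected cost of $\Cloud_j$, both maximized over starting vertices. Take $B_j=0$ for $j\le0$. Moves are attempted at total rate at most $d+m$, and every $T\in\mathcal T$ is $O(\Lambda)$. Hence
\[
B_j\lesssim\Lambda\Bigl(\Lambda\max_{i\le j}Q_i+B_{j-1}\Bigr),\qquad Q_j\lesssim B_{j-2}+M^3\sigma_j .
\]
Because $\Lambda^2\sigma_{j-2}=\sigma_j$, induction gives $Q_j\lesssim M^3\sigma_j$ and $B_j\lesssim\Lambda^2M^3\sigma_j$. The query bound follows from $\sigma_{m-1}<k$.

We construct the partition for $j$-small sets $A$ by induction on $j$. For $j=0$ the set is a single vertex, which $\Explore$ queries. For $j\ge1$, split $A$ into pieces by Lemma~\ref{lem:tight}. In each piece $P$, let the vertices outside the members of $\cZ_{j-1}(P)$ form one part. Its cost is at most $c(P)+c(\cZ_{j-1}(P))\lesssim c(P)$. From any of its vertices, Theorems~\ref{thm:cloud} and~\ref{thm:ball} show that all of $P$ is queried with probability at least $3/4$. Partition the members of $\cZ_{j-1}(P)$ by induction.
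\end{proof}

\section{Ratio Cut and Recovery Guarantees}

We return to the hypergraph. The input is a seed $v$, a volume bound $k$ that is at most half the total volume, and $\phi\in[1/k,1]$. Set $\psi=d\rho\phi$. If $\psi>1$ we return $\{v\}$, which has conductance one. Otherwise we choose a uniformly random incidence $x$ of $v$ and run $\Explore(x)$.

We then read all incidences of each node that has had most of its incidences queried. This increases the number of queries by at most a constant factor, and lets us evaluate $\maj(X)$ and its cut for every queried set $X$. After $\eps$ is divided by an absolute constant, Theorem~\ref{thm:explore} bounds the expected number of queries by
\begin{equation}\label{eq:queries}
O_\eps\bigl(k^{1+\eps}\phi^{-C}\bigr),\qquad C\text{ an absolute constant.}
\end{equation}

\subsection{Hypergraph Conductance Guarantees}

\begin{theorem}\label{thm:main}
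For every $\eps>0$ there are a constant $b$ and a randomized algorithm with expected query count~\eqref{eq:queries} such that the following holds. Let $S$ be any set with $\vol(S)\le k$ and $\cond(S)\le\phi$, and draw $v\in S$ with probability proportional to its degree. With probability at least $2/3$, the output $T$ satisfies
\[
v\in T,\qquad\vol(T)\le k,\qquad\cond(T)=O_\eps\bigl(\rho\,\phi\log^bk\bigr).
\]
\end{theorem}
\begin{proof}
Return the set of least conductance among $\{v\}$ and the sets $\maj(X)$ that contain $v$ and have volume at most $k$, where $X$ ranges over queried sets. If $k$ is bounded in terms of $\eps$, or $\psi>1$, then $\{v\}$ suffices.

Otherwise $x$ is uniform in $\hat S$, and $c(\hat S)\le2\psi|\hat S|$. The partition of $\hat S$ in Theorem~\ref{thm:explore} has cost at most $\Gamma\psi|\hat S|$ for some $\Gamma\lesssim1$. If $\Gamma\psi>1/200$, then $\{v\}$ again suffices, so suppose not. Let $X$ be the part containing $x$.

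By Markov's inequality, $\partial(X)\le50\Gamma\psi|X|\le|X|/4$ except with probability $1/50$. Summing~\eqref{eq:round} over the parts shows that $v\in\maj(X)$ except with probability $1/200$. When both hold, $\maj(X)$ is a subset of $S$ that contains $v$, and by~\eqref{eq:round} it has volume at least $3|X|/4$ and conductance at most $67\Gamma\psi$. With probability at least $0.975\cdot3/4>2/3$, both hold and $X$ is queried.
\end{proof}

\subsection{Target Set Recovery Guarantees}

A seed can lie in many sparse sets, so small conductance does not by itself identify the target. Cores resolve this ambiguity.

\begin{theorem}\label{thm:recover}
For every $\eps>0$ there are a constant $b'$ and a randomized algorithm with expected query count~\eqref{eq:queries} such that the following holds for all large $k$. Let $k/2\le\vol(S)\le k$ and $\cond(S)\le\phi$. Suppose every nonempty $Y\subseteq S$ with $\vol(Y)\le\vol(S)/2$ has $\cond(Y)\ge\Delta:=\rho\phi\ln^{b'}k$. Draw $v\in S$ with probability proportional to its degree. With probability at least $2/3$, the output $T$ satisfies $\vol(T\triangle S)\le\vol(S)/100$.
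\end{theorem}
\begin{proof}
If $S$ is a single node, then $\phi=1$ and we return $\{v\}=S$. Otherwise some $Y$ meets the volume condition, so $\Delta\le1$ and $\psi\le1$.

Let $X\subseteq\hat S$. The sets $\maj(X)$ and $\maj(\hat S\setminus X)$ are disjoint subsets of $S$, so one of them has at most half its volume. Applying the hypothesis and~\eqref{eq:round} to that one gives
\[
\min\{|X|,|\hat S\setminus X|\}\le2\bigl(\partial(X)+\partial(\hat S)\bigr)/\Delta .
\]
Put $s=\lfloor k/4\rfloor$ and $\eta=10^{-3}$. Choose $1\le\Gamma\lesssim1$ so that $\Gamma\psi k$ bounds the cost of the partition of $\hat S$ in Theorem~\ref{thm:explore}, and also the cost of the cover in Theorem~\ref{thm:core}(a) for any of its parts. Choose $b'$ so that $6\Gamma\psi\le\eta\Delta$. Then
\begin{equation}\label{eq:dich}
X\subseteq\hat S\ \text{ and }\ \partial(X)\le2\Gamma\psi k\quad\Longrightarrow\quad\min\{|X|,|\hat S\setminus X|\}\le\eta k .
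\end{equation}

Consider a family of disjoint subsets of $\hat S$ with cost at most $\Gamma\psi k$, each of size less than $|\hat S|-\eta k$. By~\eqref{eq:dich}, each has size at most $\eta k$. Adding them one at a time and applying~\eqref{eq:dich} to the partial unions shows that their union has size at most $\eta k$ too. It follows that the partition of $\hat S$ has a part $X_0$ of size at least $|\hat S|-\eta k$, and that $|X_0\setminus\core_s(X_0)|\le\eta k$. So with probability at least $(1-4\eta)\cdot3/4>2/3$, we have $x\in\core_s(X_0)$ and $X_0$ is queried.

The algorithm takes a smallest queried set $X$ with $|X|\le k$, $x\in\core_s(X)$, and $\partial(X)\le\Gamma\psi k$, and returns $\maj(X)$. On the event above, $|X|\le|X_0|\le|\hat S|$, and Theorem~\ref{thm:core}(b) gives $|X\cap\hat S|>s$. Since $\partial(X\cap\hat S)\le2\Gamma\psi k$, statement~\eqref{eq:dich} forces $|\hat S\setminus X|\le\eta k$. Hence $|X\triangle\hat S|\le2\eta k$. Taking majorities changes at most $\partial(X)\le\eta k$ more incidences, and $3\eta k\le\vol(S)/100$.
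\end{proof}

\section{Conclusion}

A single seed and $k^{1+\eps}\mathrm{poly}(1/\phi)$ queries suffice to approximate the conductance of an arbitrary cluster to a polylogarithmic factor. Any obstacle to doing the same in almost-linear time must therefore be computational. The main exhaustive step here is the search for tight sets, and Theorem~\ref{thm:ball} uses their defining inequality exactly, so a standard approximation algorithm cannot simply be substituted. Finding an efficient replacement is the main problem we leave open. We also do not know whether the factors $k^\eps$ and $\phi^{-C}$ are needed.

\appendix
\section{Proofs for Theorems}

\subsection{Proof of Theorem~\ref{thm:ball}}

\xhdr{Counting queries}
We maintain a flow that puts its load on each edge leaving $U$ and saturates the ground edge of every queried vertex outside $U$. Initially it sends $\psi$ through each vertex of $D$ to $\bot$. In step 1 we obtain the new flow from the old one by augmenting paths. Such a path stops on reaching $\bot$, so it never reduces the flow on a ground edge.

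If step 1 ends with $t<t^*$, the max-flow min-cut theorem supplies the set $W$ of step 2. The flow saturates every known edge out of $W$, including the ground edges. Both branches of step 3 therefore preserve the invariant and leave the total load unchanged. The total load at time $t$ is thus $\psi|D|\exp(t)$. Each queried vertex sends at least $\psi$ to $\bot$, so at most $M|D|$ vertices are queried. Every pass but the last queries a vertex or adds one to $U$, so the procedure terminates.

\xhdr{A potential for $P$}
For $X\subseteq V\setminus U$, let $\omega(X)$ be the total load on edges from $U$ into $X$. The existence of the flow gives
\begin{equation}\label{eq:feas}
\omega(X)\le\partial\bigl(X,V\setminus(U\cup X)\bigr)+\psi|X| .
\end{equation}
For $X\subseteq P$ put $\leak(X)=\partial(X,V\setminus P)+\psi|X|$. This is additive in $X$, and $\leak(P)=c(P)$. Let $Y=P\cap U$ and $Z=P\setminus U$, and define
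\[
\Pi=\omega(Z)+\leak(Y).
\]
Initially $\Pi=\psi|P\cap D|$. By~\eqref{eq:feas}, $\omega(Z)\le\leak(Z)$, so $\Pi\le c(P)$ throughout.

Suppose $W$ is added to $U$, and let $W'=W\cap P$. Then $\Pi$ loses $\omega(W')$ and gains at least $\partial(W',Z\setminus W')+\leak(W')$. By~\eqref{eq:feas} it does not decrease. Viewing step 1 as continuous growth, we have $d\Pi/dt=\omega(Z)$ at all other times.

\xhdr{The rate of growth}
Rescale so that $c(P)=1$, and let $\beta=\partial(Y,Z)\le\omega(Z)$. Then $c(Y)=\leak(Y)+\beta\le\Pi$ and $c(Y)+c(Z)=1+2\beta$. Using tightness in the last step,
\[
2\,\frac{d\Pi}{dt}\ \ge\ \omega(Z)+\beta\ =\ \Pi-1+c(Z)\ \ge\ \Pi-1+\bigl(1-\Pi^{1+\gamma}\bigr)^{1/(1+\gamma)} .
\]
The right side is at least $\Pi-\Pi^{1+\gamma}$. It is also at least $z^{1-\gamma'}-z$, where $z=1-\Pi$ and $\gamma'=\gamma/(1+\gamma)$. The initial value of $\Pi$ is at least $y_0=\psi/((d+1)\Lambda^3)$. So $\Pi$ reaches $1$ within time
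\begin{align*}
2\int_{y_0}^{1/2}\frac{dy}{y-y^{1+\gamma}}+2\int_0^{1/2}\frac{dz}{z^{1-\gamma'}-z}
&\le2\ln\frac1{y_0}+\frac2\gamma\ln\frac1{1-2^{-\gamma}}+\frac2{\gamma'}\ln\frac1{1-2^{-\gamma'}} .
\end{align*}
Since $\gamma^{-1}\ln(1/\gamma)\le\eps L\le\ln\Lambda$, this time is $O(\ln\Lambda)$, which is less than $t^*$.

If $Z$ is nonempty, then $\omega(Z)>0$: either $Y$ is empty and $\omega(Z)=\Pi$, or $\beta>0$ because $P$ is connected. As $\Pi$ cannot exceed $1$, the set $Z$ is empty by time $t^*$. Thus $P\subseteq U$, and all of $P$ has been queried.\qed

\subsection{Proof of Theorem~\ref{thm:core}}

Write $u=u_P$. Comparing in~\eqref{eq:depth} with the function that vanishes on $P$ gives $\kappa N(u|_P)\le F(1)c(P)=O(L)c(P)$. Since $4u\ge1$ outside the core, Lemma~\ref{lem:cover}(b) proves (a).

For (b), suppose $|P\cap P'|\le s$, and write $u'=u_{P'}$ and $f=F'$. Let $g\ge0$ be supported in $P\cap P'$. Its level sets form a fractional cover, so $N(g)\le\sum_e\capa(e)|\nabla g|$. Perturbing $u$ in the direction $g$ therefore gives
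\begin{equation}\label{eq:opt}
\sum_e\capa(e)\bigl(f(\nabla u)\nabla g+\kappa|\nabla g|\bigr)\ge0,
\end{equation}
and the same holds for $u'$. For $0<\theta\le1$ put $Y_\theta=\{u+u'<\theta\}\subseteq P\cap P'$ and $\Phi(\theta)=c(Y_\theta)$. For an edge $e$, put $\ell_e=a_0+|\nabla u|+|\nabla u'|$, which is at most $3$.

\xhdr{The sum $u+u'$ changes slowly}
Orient the boundary edges of $Y_\theta$ outward, so that $\nabla(u+u')>0$ on them. The function $f$ is odd and $f'(a)=1/(a_0+|a|)$. Hence $f(\nabla u)+f(\nabla u')\ge\nabla(u+u')/\ell_e$ on each of these edges. Taking $g=1_{Y_\theta}$ in~\eqref{eq:opt}, for both $u$ and $u'$, gives
\[
\sum_{e\text{ leaving }Y_\theta}\capa(e)\,\frac{\nabla(u+u')}{\ell_e}\le2\kappa\,\Phi(\theta).
\]
So edges with $\nabla(u+u')\le4\kappa\ell_e$ account for at least half of $\Phi(\theta)$. Such an edge leaves $Y_\theta$ only for $\theta$ in an interval of length at most $4\kappa\ell_e$. Integrating,
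\begin{equation}\label{eq:slow}
I(\theta):=\int_0^\theta\Phi\ \le\ 8\kappa\sum_{e\text{ touching }Y_\theta}\capa(e)\,\ell_e .
\end{equation}

\xhdr{Bounding the total variation}
Now take $g=(1-u)1_{Y_\theta}$ in~\eqref{eq:opt}. Since $|f|=O(L)$ on $[-1,1]$, we get
\[
\sum_{e\subseteq Y_\theta}\bigl(f(\nabla u)\nabla u-\kappa|\nabla u|\bigr)\le O(L)\,\Phi(\theta).
\]
We have $af(a)\ge(|a|-a_0)/2$, $\kappa\le1/4$, and $a_0d|Y_\theta|\le\Phi(\theta)$. Hence $\sum_{e\subseteq Y_\theta}|\nabla u|=O(L)\Phi(\theta)$, and likewise for $u'$. The sum in~\eqref{eq:slow} is therefore $O(L)\Phi(\theta)$. This shows that $I(\theta)\le O(\kappa L)\,I'(\theta)$ for almost every $\theta$.

If the cores meet, then $Y_{1/2}$ is nonempty, so $I(3/4)\ge\psi/4$. The differential inequality then gives
\[
I(1)\ge(\psi/4)\exp\bigl(1/O(\kappa L)\bigr)=(\psi/4)\,k^{1/O(c_0)} .
\]
But $I(1)\le(d+1)s=O(k^3)$, which is a contradiction when $c_0$ is small enough.\qed

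\subsection{Proof of Theorem~\ref{thm:cells}}

Let $K_0$ be $P$ minus the cover from Theorem~\ref{thm:core}(a). Then $K_0\subseteq\core(P)$, and both $c(K_0)$ and $\Omega(P\setminus K_0)$ are $\lesssim c(P)$. Comparing $K_\lambda(P)$ with $K_0$ proves (a). Comparing it with its own subsets shows that every candidate $K$ with parameter $\lambda$ satisfies
\begin{equation}\label{eq:trim}
c(K)\le c(K\setminus Y)+\lambda\Omega(Y)\qquad(Y\subseteq K).
\end{equation}

For (b), we treat the values of $\lambda$ as successive phases. Fix a phase, and let $U$ be the set of vertices of $A$ that lie in no candidate of an earlier phase. This set is not random. It is covered by a family $\cZ$ of disjoint $(j-1)$-small sets with $\lambda c(\cZ)\lesssim W$. In the first phase we use singletons, since $\lambda\le\psi$ and $|A|\le W/\psi$. In later phases we use (a), since every vertex of $K_{\lambda/2}(P)$ lies in its own candidate.

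\xhdr{Removing one candidate}
Let $U_t$ be what remains of $U$ at time $t$ in this phase. Suppose the $i$th candidate $K$ rings when the remainder is $U'$, and put $Y_i=K\cap U'$. Let $\alpha_i$ be the capacity of the edges from $Y_i$ to the outside of $U'$, including ground edges, and let $\beta_i=\partial(Y_i,U'\setminus K)$. Then $c(Y_i)=\alpha_i+\beta_i$. By~\eqref{eq:posi} and~\eqref{eq:trim},
\[
\beta_i-\alpha_i=c(U'\setminus K)-c(U')\le c(K)-c(K\setminus Y_i)\le\lambda\Omega(Y_i).
\]
Put $X=\sum_ic(Y_i)$. An edge leaving $Y_i\cap Z$ must leave $Y_i$ or leave $Z$, so
\[
\sum_i\Omega(Y_i)\le\sum_i\sum_{Z\in\cZ}c(Y_i\cap Z)\le X+c(\cZ).
\]
With $\Xi=\lambda(X+c(\cZ))$, we obtain
\begin{equation}\label{eq:phase}
c(U_t)\le c(U)+\Xi\quad\text{for all }t,\qquad X\le2\sum_i\alpha_i+\Xi .
\end{equation}

\xhdr{Using the random order}
Let $n(x)$ be the number of pairs in this phase whose candidate contains $x$. By Lemma~\ref{lem:local}, $n(x)\le M\sigma_j=k^{O(1)}$. Let $\mathrm{out}_t(x)$ be the capacity of the edges from $x$ to the outside of $U_t$. While $x$ remains, its candidates ring at total rate $n(x)$. Hence
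\[
\mathbb E\sum_i\alpha_i=\int_0^\infty\mathbb E\sum_{x\in U_t}n(x)\,\mathrm{out}_t(x)\,dt .
\]
A vertex remains at time $t$ with probability $\exp(-n(x)t)$. So the terms with $n(x)t>2L$ contribute at most $(d+1)|U|k^{-2}\le c(U)$. In the other nonzero terms, $t\le2L$ and $n(x)\le\min\{M\sigma_j,2L/t\}$, and this bound has integral $O(L^2)$ over $[0,2L]$. With~\eqref{eq:phase}, it follows that
\[
\mathbb EX\le C_2L^2\bigl(c(U)+\mathbb E\Xi\bigr)
\]
for an absolute constant $C_2$. Choose $c_1\le1/(2C_2)$. Substituting into the definition of $\Xi$ gives
\[
\mathbb E\Xi\le2C_2L^2\lambda\,c(U)+2\lambda c(\cZ).
\]
The set that starts the next phase is not random, so its cost is at most $(1+2C_2L^2\lambda)c(U)+2\lambda c(\cZ)$. There are $O(L)$ phases, and the numbers $2C_2L^2\lambda$ sum to at most $2$. Since $c(A)\le W$, every phase has $c(U)\lesssim W$, and hence $\mathbb EX\lesssim W$. Each edge inside $A$ that joins two cells is counted in some $\beta_i$, which proves (b).\qed

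\subsection{Proof of Lemma~\ref{lem:chords}}

We may treat each component separately, so assume $C$ is connected. A \emph{hierarchy} is a sequence of $D=O(L)$ nested partitions of $C$, from $\{C\}$ down to singletons, with a representative $r(X)\in X$ for each cluster $X$. Each non-root cluster $X$, with parent $X^+$, has a \emph{chord} from $r(X)$ to $r(X^+)$ of weight $\partial(X,C\setminus X)$.

We use the following theorem~\cite{FRT}. Every $n$-point metric with aspect ratio $R$ has a random sequence of $O(\log 2R)$ nested partitions such that, for all $x,y$, the sum of $\mathrm{diam}(X^+)$ over the clusters $X$ containing exactly one of $x,y$ has expectation $O(\log n)\,\mathrm{dist}(x,y)$.

Give the edges inside $C$ any lengths that sum to one. Adding the average length to each edge doubles the sum and makes the aspect ratio $k^{O(1)}$. The theorem then yields a hierarchy whose chords, routed along shortest paths, have total weighted length $O(L)$. By the minimax theorem, some distribution over routed hierarchies puts expected load $O(L)$ on every edge. Let $q_C$ be the expected chord weights divided by this load bound. This gives (a).

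For (b), fix a hierarchy and put $g_X=g(r(X))-g(r(X^+))$. Then $g(x)=g(r(C))+\sum_{X\ni x}g_X$, where the sum is over non-root clusters. Define $h(x)$ by keeping only the terms with $|g_X|>\zeta/D$. Then $|h-g|\le\zeta$, and
\[
\sum_{e\subseteq C}|\nabla h|\le\sum_{X:\,|g_X|>\zeta/D}\partial(X,C\setminus X)\,|g_X|\le\frac D\zeta\sum_X\partial(X,C\setminus X)\,g_X^2 .
\]
Averaging over the distribution proves (b).\qed

\subsection{Proof of Theorem~\ref{thm:smooth}}

For $j=0$, take $h=g$. There are at most $c(\cZ)$ edges inside $A$, and $|\nabla g|\le\zeta+(\nabla g)^2/\zeta$ on each.

Let $j\ge1$ and $W=c(\cZ)$. By Lemma~\ref{lem:tight}, split $A$ into pieces of total cost $\lesssim W$. For each piece $P$, take a cheapest partition of $P\setminus K_{\lambda^*}(P)$ into $(j-1)$-small sets, together with the family $\cZ_{j-2}(P)$ when $j\ge2$. By Theorems~\ref{thm:cells}(a) and~\ref{thm:cloud} and Lemma~\ref{lem:cover}(a), the union $B$ of all these sets is a disjoint union of $(j-1)$-small sets of total cost $\lesssim W$. Define $h$ on $B$ by the theorem at level $j-1$, noting that $\cE_{j-1}\le\cE_j$.

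Let $x\in A\setminus B$ lie in the piece $P$. Then $x\in K_{\lambda^*}(P)\subseteq\core(P)$, so $x$ always belongs to a cell. With probability at least $3/4$, the set $\Cloud_{j-2}(x)$ contains at least $|P|/\Lambda^3$ vertices of $P$. This follows from Theorem~\ref{thm:cloud} if $j\ge3$, and is immediate otherwise. So $a_j(x)\ge3/4$ by Theorem~\ref{thm:ball}.

Draw the level-$j$ cells. On each cell $C$, apply Lemma~\ref{lem:chords}(b) to $g(\cdot,C,j)$ with accuracy $\zeta/2$, obtaining $h_C$. For $x\in C\cap(A\setminus B)$, let $h(x)$ be the point of $[g(x)-\zeta,g(x)+\zeta]$ nearest to $h_C(x)$. Then
\[
|h(x)-h_C(x)|\le\bigl(|g(x,C,j)-g(x)|-\zeta/2\bigr)_+\le\bigl(g(x,C,j)-g(x)\bigr)^2/\zeta .
\]
A set $C$ is a cell with probability $\pi_j(C)$, and $a_j\ge3/4$ on $A\setminus B$. So the expected sum of $|\nabla h|$, over the edges of $A\setminus B$ that lie within one cell, is $\lesssim\cE_j(g)/\zeta$.

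The remaining edges join two cells, or join $B$ to $A\setminus B$. By Theorem~\ref{thm:cells}(b), their expected number is $\lesssim W$. On each of them, $|\nabla h|\le2\zeta+|\nabla g|\le3\zeta+(\nabla g)^2/\zeta$. The required bound therefore holds in expectation, and so for some choice of cells.\qed

\subsection{Proof of Theorem~\ref{thm:cloud}}

We first turn Theorem~\ref{thm:smooth} into a statement about cuts.

\begin{lemma}\label{lem:cap}
Let $g$ map the states of the level-$j$ walk to $[0,1]$, and suppose $U=\{x\in V:g(x)>0\}$ is $j$-small. Some $Y\subseteq U$ contains every vertex with $g(x)=1$ and has $c(Y)\lesssim\cE_j(g)+\psi|U|$.
\end{lemma}
\begin{proof}
Let $\Gamma\ge1$ be the factor hidden in Theorem~\ref{thm:smooth}. Put $n=\lceil\log_2((d+1)/\psi)\rceil$, $\eta=1/n$, and $\zeta=\eta/(8\Gamma)$. We build sets $U=A_0\supseteq\dots\supseteq A_n$ with $A_l\supseteq\{x\in U:g(x)\ge l\eta\}$.

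Given $A_l$, take $h$ from Theorem~\ref{thm:smooth} with $\cZ=\{A_l\}$. Let $A_{l+1}=\{x\in A_l:h(x)>\theta\}$, with $\theta$ uniform in $[(l+\frac12)\eta,(l+\frac34)\eta]$. This set contains every vertex with $g\ge(l+1)\eta$. Its expected number of boundary edges inside $A_l$ is at most $(4\Gamma/\eta)(\zeta c(A_l)+\cE_j(g)/\zeta)$. An edge of $G$ from $A_{l+1}$ to the outside of $A_l$ has $|\nabla g|\ge\eta/4$, so there are at most $16\cE_j(g)/\eta^2$ of those. For some $\theta$, therefore,
\[
c(A_{l+1})\le c(A_l)/2+O(\Gamma^2n^2)\,\cE_j(g)+\psi|U| .
\]
Since $c(A_0)\le(d+1)|U|\le2^n\psi|U|$, we can take $Y=A_n$.
\end{proof}

For $j=0$, the theorem holds with $\Gamma_0=1$ and the empty family. Let $j\ge1$, and let $P'$ be $P$ minus the members of $\cZ_{j-1}(P)$. Then $c(P')\lesssim c(P)$.

\xhdr{The killed walk}
Kill the level-$j$ walk when it leaves the states over $P'$, and also at rate $\psi$ everywhere. Let $-\cL$ be the generator of the killed walk. It is self-adjoint for the inner product weighted by $\mu$. The killing rate $\cL1$ lies between $\psi$ and $d+1$, and $\langle\cL1,1\rangle\le(j+1)c(P')$.

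Write $R_T=(I+T\cL)^{-1}$, and let $p_T$ be its symmetric kernel with respect to $\mu$. Thus $\mu(z)p_T(x,z)$ is the probability that the killed walk from $x$ is in state $z$ at an exponential time of mean $T$. We have $R_T1\ge3/4$ for the smallest $T\in\mathcal T$ and $R_T1\le1/4$ for the largest. Moreover,
\[
R_T1-R_{2T}1=R_Th_T,\qquad\text{where}\quad h_T=TR_{2T}\cL1=(1-R_{2T}1)/2 .
\]
Hence $0\le h_T\le1/2$ and $\langle h_T,1\rangle\le T(j+1)c(P')$. Telescoping gives, for every $x\in P'$,
\begin{equation}\label{eq:tele}
\sum_{T\in\mathcal T}\sum_z\mu(z)\,p_T(x,z)\,h_T(z)\ge1/2 .
\end{equation}
Put $\theta=2/\sigma_j$. Call $x$ \emph{trapped} if the terms of~\eqref{eq:tele} with $p_T(x,z)\ge\theta$ sum to at least $1/4$.

\xhdr{Covering the trapped vertices}
As in the analysis of PageRank~\cite{ACL}, we use level sets of the resolvent. Fix $z$, $T$, and $\nu\in\{\theta,2\theta,4\theta,\dots\}$ with $\nu\le1$. Let $p=p_T(z,\cdot)$, extended by zero to all states, and let $g=\min\{1,(2p/\nu-1)_+\}$. Since $\sum_{x\in V}p(x)\le1$, at most $2/\nu\le\sigma_j$ vertices have $g>0$. The function $g$ is a nondecreasing $(2/\nu)$-Lipschitz function of $p$, and $(I+T\cL)p=1_z/\mu(z)$. Therefore
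\[
\cE_j(g)\le\frac2\nu\langle\cL p,g\rangle=\frac2{\nu T}\bigl(g(z)-\langle p,g\rangle\bigr)\le\frac2{\nu T}.
\]
Also $\psi=O(1/T)$. By Lemma~\ref{lem:cap}, some $j$-small subset of $P'$ contains $\{x\in V:p(x)\ge\nu\}$ and has cost $\lesssim1/(\nu T)$.

Give this set weight $8\nu\mu(z)h_T(z)$. If $p_T(x,z)\ge\theta$, then $\nu\le p_T(x,z)<2\nu$ for one of our values of $\nu$. So every trapped vertex is covered with total weight at least one. There are $O(L)$ values each of $T$ and $\nu$, so the weighted cost is $\lesssim\sum_T\langle h_T,1\rangle/T\lesssim c(P')$. Lemma~\ref{lem:cover}(b) now covers the trapped vertices by disjoint $j$-small subsets of $P'$, of cost $\lesssim c(P')$. Adding these to $\cZ_{j-1}(P)$ defines $\cZ_j(P)$.

\xhdr{Spreading from the other vertices}
Let $x\in P'$ not be trapped. By~\eqref{eq:tele}, there is a $T\in\mathcal T$ for which the following event $\mathcal G$ has probability at least $1/(2|\mathcal T|)$: the walk of a trial with mean $T$ survives the killing, and ends in a state $z$ with $p_T(x,z)<\theta$. On $\mathcal G$, the walk ends over a vertex $y\in P'$. Each vertex arises in this way with probability at most $(j+1)\theta$. By induction, given $\mathcal G$, the set $\Cloud_{j-1}(y)$ contains at least $\sigma_{j-1}/\Gamma_{j-1}$ vertices of $P$ with probability at least $3/4$.

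It remains to show that different trials find different vertices. Fix a vertex $w$ and one of the unkilled walks. By reversibility, the probabilities of ending over $w$, summed over all starting vertices, total at most $m+1$. The procedure $\Cloud_{j-1}$ outputs $\lesssim\sigma_{j-1}$ endpoints, each reached by $j-1$ successive walks. Hence
\[
\sum_y\Pr[w\in\Cloud_{j-1}(y)]\lesssim\sigma_{j-1}.
\]
Let $X$ be the set of vertices of $P$ found in earlier trials. While $|X|<\sigma_j/\Gamma_j$, we have
\[
\mathbb E\bigl[1_{\mathcal G}\,|\Cloud_{j-1}(y)\cap X|\bigr]\lesssim\theta\sigma_{j-1}|X|\le2\sigma_{j-1}/\Gamma_j .
\]
Choose $\Gamma_j\ge2\Gamma_{j-1}$ to be a sufficiently large polylogarithmic multiple of $\Gamma_{j-1}$. By Markov's inequality, the probability that $\mathcal G$ occurs and this overlap exceeds $\sigma_{j-1}/(2\Gamma_{j-1})$ is then at most $\Pr[\mathcal G]/4$.

So, whatever happened in earlier trials, a trial adds at least $\sigma_{j-1}/(2\Gamma_{j-1})$ new vertices of $P$ with probability at least $\Pr[\mathcal G]/2\ge1/O(L)$. After $\Lambda$ such successes, $|X|\ge\sigma_j/\Gamma_j$. When $C_1$ is large, the $\lceil C_1L\Lambda\rceil$ trials reach this size with probability at least $3/4$.\qed

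\end{document}
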